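\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\bar{\mathcal H}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\BO}{\mathsf B}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\p}{\par\smallskip\noindent}

\begin{document}

\title[Singular perturbations of time-dependent wave equations]
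{Singular Perturbations of Non-Commuting and Time-Dependent Abstract Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an injective self-adjoint operator, $C$ a skew-symmetric operator on $D(B)$, and $\tau:D(B^2)\to\fh$ a strongly singular trace map. We construct skew-adjoint singular perturbations, supported by $\tau$, of the generator of $\ddot\phi-C\dot\phi+B^2\phi=0$, and we give their resolvents. They include those constructed by Posilicano, but $C$ need not commute with $B$ and no regularization of $\tau$ is required to converge.

We then let the operators and the boundary condition depend on time, so that the space of finite energy states moves. We prove well-posedness under a coercivity condition and an inequality involving the Weyl function of $\tau$. The inequality is void for constant coefficients and cannot be dropped in general. As an application we obtain the finite energy dynamics of waves in a smooth variable medium in $\RE^3$ with finitely many point interactions on smooth, non-colliding, subluminal trajectories.
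\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an injective self-adjoint operator on a Hilbert space $\cH_0$ and let $C$ be skew-symmetric on $D(B)$. The generalized abstract wave equation
$$
\ddot\phi-C\dot\phi+B^2\phi=0
$$
conserves $\|\dot\phi\|^2+\|B\phi\|^2$, and its generator $W$ is skew-adjoint with respect to this energy. Let $\tau$ map $D(B^2)$ to a Hilbert space $\fh$; the model is evaluation at some points of $\RE^3$. To perturb the equation singularly is to add a source $\tau^*\zeta$ and to tie the charge $\zeta\in\fh$ to the regular part of $\phi$ by a boundary condition.

In \cite[Theorems 4.7, 4.8 and 4.11]{P2} Posilicano constructed skew-adjoint generators $W_\Theta$ for this problem, indexed by positive operators $\Theta$ on $\fh$. He assumed that $C$ commutes with $B$, that a regularization of $\tau$ converges on certain singular vectors, and that nothing depends on time. His main example is one point moving with constant velocity in a homogeneous medium, seen from the co-moving frame. If the medium is inhomogeneous, or if several points have different velocities, co-moving coordinates destroy the commutation. If a point accelerates, the coefficients depend on time. So do the singular profile of the field and, with it, the space of finite energy states. This raises three questions.
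\p 1. Do the singular perturbations exist without the commutation and regularization hypotheses?
\p 2. Is there a finite energy dynamics when the operators and the boundary condition depend on time?
\p 3. Is there such a dynamics for accelerated point interactions in a variable medium?
\p
We answer the first and third questions affirmatively. The answer to the second is affirmative under explicit conditions (Theorem \ref{main}) and negative in general.

For point interactions at rest in $\RE^3$, finite energy solutions are studied in \cite{BNP}, and explicit solution formulae are given in \cite{KP} and \cite{NP}. The closest result on moving points that we know is due to Li, Hu and Liu \cite{LHL}. They derive a model for one accelerated scatterer as a limit of short-range potentials, and solve it by retarded potentials; the medium is homogeneous and the initial data vanish. Hintz \cite{H} treats wave equations with conic singularities along timelike curves in very general geometries. In the symmetric static case his theory selects the Friedrichs extension, and other boundary conditions are left aside there. For the Schr\"odinger equation, moving point interactions were constructed in \cite{DFT} and \cite{P3}. From \cite{P3} we borrow the idea of extending a first order operator as a form on the singular form domain. There the form domain is constant in the co-moving frame and Kisy\'nski's theorem applies, which is not so here.

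The paper is arranged as follows.
\p{\it -- Section 2.} We extend first order operators to forms on the singular form domain $\cK$. We characterize, through the Weyl function $M(s)$ of $\tau$, the extended forms $h$ which are \emph{subordinate}, that is, which satisfy $|h(u,u)|\le c\|u\|_\cK\|u\|$.
\p{\it -- Section 3.} We construct skew-adjoint operators $W_{\Theta,\Lambda}$ and their resolvents (Theorem \ref{auto}). The new parameter $\Lambda$ is any bounded skew-adjoint operator on $\fh$. When the regularization of \cite{P2} converges, it selects one value of $\Lambda$ and gives back $W_\Theta$. The presence of such a parameter is predicted by the extension theory of \cite{P1}. Our construction by forms has the advantage of surviving time dependence.
\p{\it -- Section 4.} We prove the main result, the well-posedness of
$$
\ddot\phi-C(t)\dot\phi-\tfrac12\dot C(t)\phi+A(t)\phi=\tau^*\zeta\,,\qquad
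\tau\phi_r+\Lambda(t)\dot\zeta+\tfrac12\dot\Lambda(t)\zeta=\Theta(t)\zeta\,,
$$
where $\phi_r$ is the regular part of $\phi$. Besides coercivity, we ask that the first two time derivatives of the extended form of $C$ be $O((1+M(s))/s)$ on the defect vectors of parameter $s$. If $\fh$ is finite-dimensional, coercivity is automatic and $\Theta$ may have any sign. For real rank one perturbations the second condition is automatic too.
\p{\it -- Section 5.} We check the hypotheses for point interactions in variable media and answer question 3 (Theorem \ref{moving}). We also give an equation which has a skew-adjoint generator at each frozen time but, for some data, no finite energy solution. Trajectories are always prescribed: the nonlinear electrodynamical problem posed at the end of \cite{P2} is not addressed.
\p{\it -- Appendix.} We solve second order variational equations whose skew first order term is bounded only on the form domain. This is the analytic core of Section 4.

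\section{First order operators on singular domains}

Hilbert spaces are complex and separable, and scalar products are linear in the first argument. We write $\BO(X,Y)$ for the bounded operators from $X$ to $Y$, and $c$ for positive constants. Let $B$ be self-adjoint on $\cH_0$ and put $P_0:=B^2+1$. Let $\cH_k$, $|k|\le2$, be the scale of spaces with norms $\|\phi\|_k:=\|P_0^{k/2}\phi\|$. The symbol $\la\cdot,\cdot\ra$ denotes the scalar products of $\cH_0$ and $\fh$ and the duality between $\cH_{-k}$ and $\cH_k$.

Let $\tau\in\BO(\cH_2,\fh)$, with adjoint $\tau^*\in\BO(\fh,\cH_{-2})$. Throughout we assume strong singularity, as in \cite{P2}:
\p H2.1) $\tau^*\zeta\in\cH_{-1}$ only if $\zeta=0$.
\p
For $s\ge1$ define $G_s:=(B^2+s^2)^{-1}\tau^*\in\BO(\fh,\cH_0)$ and $G:=G_1$. Then $P_0(G_s-G)=-(s^2-1)G_s$. Hence $G_s-G$ takes values in $\cH_2$, and we can define the Weyl function
$$
M(s):=\tau(G-G_s)=(s^2-1)\,G^*P_0(B^2+s^2)^{-1}G\ge0\,.
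$$
Let $\cK:=\cH_1+\ran(G)\subseteq\cH_0$. By H2.1 each $u\in\cK$ has a unique decomposition
$$
u=u_s+G_s\zeta_u\,,\qquad u_s\in\cH_1\,,\quad\zeta_u\in\fh\,,
$$
and $\zeta_u$ does not depend on $s$. The norm $\|u\|_\cK^2:=\|u_1\|_1^2+\|\zeta_u\|^2$ makes $\cK$ a Hilbert space, densely and continuously embedded in $\cH_0$.

\begin{lemma}\label{weyl}
For $u\in\cK$ and $s\ge1$,
\begin{equation}\label{id}
\|u_1\|_1^2+(s^2-1)\|u\|^2=\|Bu_s\|^2+s^2\|u_s\|^2+\la M(s)\zeta_u,\zeta_u\ra\,.
\end{equation}
If $\dim\fh<\infty$, then $\inf\sigma(M(s))\to\infty$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Put $g:=G_s\zeta_u$ and $d:=g-G\zeta_u$. Then $u_1=u_s+d$ and $P_0d=-(s^2-1)g$, so
$$
\|u_1\|_1^2=\|u_s\|_1^2-(s^2-1)\big(2\re\la g,u_s\ra+\la g,d\ra\big)\,.
$$
Adding $(s^2-1)\|u_s+g\|^2$ gives \eqref{id}. By monotone convergence, $\la M(s)\zeta,\zeta\ra$ increases to $\|G\zeta\|_1^2$, which is infinite for $\zeta\ne0$ by H2.1. In finite dimension Dini's theorem makes the divergence uniform on the unit sphere.
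\end{proof}

A symmetric or skew-symmetric $X\in\BO(\cH_1,\cH_0)$ extends by duality to an element of $\BO(\cH_0,\cH_{-1})$. In the formal expansion of $\la Xu,z\ra$, for $u,z\in\cK$, only the term $\la XG\zeta_u,G\zeta_z\ra$ has no meaning. We discard it and define
$$
[X](u,z):=\la Xu,z_1\ra+\la Xu_1,G\zeta_z\ra\,.
$$
For $X=iv\cdot\nabla$ this is the form $Q_{\mathsf v}$ of \cite{P3}. The form $[X]$ is bounded on $\cK$. It is Hermitian or skew-Hermitian along with $X$, and it equals $\la Xu,z\ra$ if $u$ or $z$ lies in $\cH_1$.

\begin{lemma}\label{sub}
Let $X\in\BO(\cH_1,\cH_0)$ and $\Lambda\in\BO(\fh)$ be skew-symmetric, and let $h(u,z):=[X](u,z)+\la\Lambda\zeta_u,\zeta_z\ra$. The following are equivalent:
\p {\rm(i)} for some $\kappa$, $\ s\,|h(G_s\zeta,G_s\zeta)|\le\kappa\la(1+M(s))\zeta,\zeta\ra$ for all $s\ge1$, $\zeta\in\fh$;
\p {\rm(ii)} for some $\kappa'$, $\ |h(u,u)|\le\kappa'\|u\|_\cK\|u\|$ for all $u\in\cK$.
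\p Moreover $\kappa'$ can be chosen to depend only on $\kappa$, $\|X\|$ and $\|G\|$.
\end{lemma}
\begin{proof}
Put $N_s(u):=\|u\|_\cK^2+(s^2-1)\|u\|^2$ and $\zeta:=\zeta_u$. By \eqref{id},
$$
N_s(u)=\|Bu_s\|^2+s^2\|u_s\|^2+\la(1+M(s))\zeta,\zeta\ra\,.
$$
Formula \eqref{id} for the vector $G_s\zeta$, together with $\|G_s\|\le\|G\|$, gives $s^2\|G_s\zeta\|^2\le cN_s(u)$. Now
$$
h(u,u)=\la Xu_s,u_s\ra+2i\operatorname{Im}\la Xu_s,G_s\zeta\ra+h(G_s\zeta,G_s\zeta)\,.
$$
The first two terms are bounded by $c\|u_s\|_1(\|u_s\|+\|G_s\zeta\|)\le cN_s(u)/s$. So (i) gives $|h(u,u)|\le c(s^{-1}\|u\|_\cK^2+s\|u\|^2)$ for all $s\ge1$. Taking $s=(1+\|G\|)\|u\|_\cK/\|u\|$ proves (ii). Conversely, (ii) implies $s|h(u,u)|\le cN_s(u)$, and $u=G_s\zeta$ gives (i).
\end{proof}

\section{Singular perturbations of non-commuting wave equations}

In this section $B$ is injective and $C\in\BO(\cH_1,\cH_0)$ is any skew-symmetric operator. We use the homogeneous spaces of \cite[Section 2]{P2}. Thus $\bH_1$ is the completion of $\cH_1$ in the norm $\|B\phi\|$, and $\bar B:\bH_1\to\cH_0$ is the unitary extension of $B$. We put $\bar A:=-B\bar B:\bH_1\to\cH_{-1}$ and
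$$
\bH_2:=\{\phi\in\bH_1:\bar A\phi\in\cH_0\}\,,\qquad\|\phi\|_{\bH_2}:=\|\bar B\phi\|_1\,.
$$
The space $\cH_2$ is dense in $\bH_2$. We assume
\p H3.1) $\tau$ extends to an element of $\BO(\bH_2,\fh)$.
\p
The first assertion of the next lemma is contained in \cite[Lemma 3.1]{P2}.

\begin{lemma}\label{gbar}
There is $\bar G\in\BO(\fh,\bH_2)$ with $-\bar A\bar G=G$. For $\phi\in\bH_2$ and $\eta\in\fh$,
\begin{equation}\label{green}
\la\tau\phi,\eta\ra=-\la\bar A\phi,G\eta\ra+\la\bar B\phi,\bar B\bar G\eta\ra\,.
\end{equation}
In particular $M_0:=\tau\bar G=G^*G+(\bar B\bar G)^*\bar B\bar G\ge0$.
\end{lemma}
\begin{proof}
For $f\in\cH_1$, H3.1 gives $|\la f,G\eta\ra|=|\la\tau P_0^{-1}f,\eta\ra|\le c\|Bf\|\|\eta\|$. Riesz's theorem provides $\bar G\eta\in\bH_1$ with $\la Bf,\bar B\bar G\eta\ra=\la f,G\eta\ra$ for all $f$, that is, $-\bar A\bar G\eta=G\eta$. For $\phi\in\cH_2$, \eqref{green} is the identity $\la\tau\phi,\eta\ra=\la P_0\phi,G\eta\ra$. It extends by density.
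\end{proof}

Let $\Theta\in\BO(\fh)$ be positive and injective, and suppose
\p H3.2) $\Theta+M_0\ge c>0$.
\p
This follows from the assumption $\ran(\tau)+\ran(\Theta)=\fh$ made in \cite{P2}. Indeed, under that assumption each $\eta$ equals $\tau\phi+\Theta\xi$ with $\|\phi\|_{\bH_2}+\|\xi\|\le c\|\eta\|$. Then \eqref{green} gives $\|\eta\|^2\le c\|\eta\|\la(\Theta+M_0)\eta,\eta\ra^{1/2}$.

Let $\fh_\Theta$ be the completion of $\fh$ for the scalar product $\la\Theta\cdot,\cdot\ra$, so that $\Theta\in\BO(\fh_\Theta,\fh)$. The phase space is
$$
\cH_\Theta:=\bH_1\oplus\cH_0\oplus\fh_\Theta\,.
$$
We write its elements as $(\phi_0,\psi,\zeta)$, or as $(p,\psi)$ with $p=(\phi_0,\zeta)$. We denote by $q$ the scalar product of $\bH_1\oplus\fh_\Theta$. The space $\cK$ embeds there by
$$
\iota u:=(u_1-\bar G\zeta_u,\zeta_u)\,.
$$
Expanding and using Lemma \ref{gbar}, we find
\begin{equation}\label{coer}
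q(\iota u,\iota z)+\la u,z\ra=\la P_0u_1,z_1\ra+\la(\Theta+M_0)\zeta_u,\zeta_z\ra\,.
\end{equation}
The unperturbed generator, extended trivially to $\cH_\Theta$, is
$$
\tilde W(\phi_0,\psi,\zeta):=(\psi,C\psi+\bar A\phi_0,0)\,,\qquad D(\tilde W):=\bH_2\times\cH_1\times\fh_\Theta\,.
$$
Let $\cN_\Theta$ be the subspace of $D(\tilde W)$ on which $\tau\phi_0=\Theta\zeta$.

Fix a skew-adjoint $\Lambda\in\BO(\fh)$. Let $D(W_{\Theta,\Lambda})$ consist of those $(\phi_0,\psi,\zeta)\in\cH_\Theta$ for which
\begin{equation}\label{dom}
\psi\in\cK\,,\qquad\phi_r:=\phi_0-P_0^{-1}CG\zeta_\psi\in\bH_2\,,\qquad\tau\phi_r+\Lambda\zeta_\psi=\Theta\zeta\,,
\end{equation}
and set
$$
W_{\Theta,\Lambda}(\phi_0,\psi,\zeta):=(\psi_1-\bar G\zeta_\psi,\ C\psi+\bar A\phi_0,\ \zeta_\psi)\,.
$$
The next lemma shows in particular that the middle entry lies in $\cH_0$. Put $h(u,z):=[C](u,z)+\la\Lambda\zeta_u,\zeta_z\ra$.

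\begin{lemma}\label{weak}
A pair $(p,\psi)$ belongs to $D(W_{\Theta,\Lambda})$ if and only if $\psi\in\cK$ and there is $f\in\cH_0$ such that
\begin{equation}\label{wk}
\la f,z\ra=h(\psi,z)-q(p,\iota z)\qquad\text{for all }z\in\cK\,.
\end{equation}
In that case $W_{\Theta,\Lambda}(p,\psi)=(\iota\psi,f)$.
\end{lemma}
\begin{proof}
Let $\psi\in\cK$ and $\rho:=P_0^{-1}CG\zeta_\psi\in\cH_1$. For $z\in\cH_1$, \eqref{wk} says that
$$
f=C\psi+\bar A\phi_0=C\psi_1+\rho+\bar A\phi_r\,.
$$
This vector is in $\cH_0$ exactly when $\phi_r\in\bH_2$. Suppose that this is so and take $z=G\eta$. Since $\la B\rho,\bar B\bar G\eta\ra=\la\rho,G\eta\ra$, the right side of \eqref{wk} minus the left side equals
$$
\la\Lambda\zeta_\psi-\Theta\zeta,\eta\ra+\la\bar B\phi_r,\bar B\bar G\eta\ra-\la\bar A\phi_r,G\eta\ra\,.
$$
By \eqref{green} this is $\la\tau\phi_r+\Lambda\zeta_\psi-\Theta\zeta,\eta\ra$.
\end{proof}

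For real $\lambda\ne0$, the Lax--Milgram lemma shows that $B^2-\lambda C+\lambda^2$ has a bounded inverse $R(\lambda):\cH_{-1}\to\cH_1$. Define
\begin{align*}
G_C(\lambda)&:=G+R(\lambda)(\lambda C+1-\lambda^2)G\in\BO(\fh,\cK)\,,\\
\mathbb G(\lambda)\eta&:=(\iota G_C(\lambda)\eta,\ \lambda G_C(\lambda)\eta)\in\cH_\Theta\,,\\
Q(\lambda)&:=\Theta+M_0-\lambda\Lambda-\lambda G^*C(G_C(\lambda)-G)+(\lambda^2-1)G^*G_C(\lambda)\,.
\end{align*}
The first definition is arranged so that $(B^2-\lambda C+\lambda^2)G_C(\lambda)=\tau^*$.

\begin{theorem}\label{auto}
Assume {\rm H2.1, H3.1} and {\rm H3.2}. Then $\tilde W$ and $W_{\Theta,\Lambda}$ are skew-adjoint on $\cH_\Theta$. They coincide on $D(\tilde W)\cap D(W_{\Theta,\Lambda})=\cN_\Theta$, which is dense. For real $\lambda\ne0$ the operator $Q(\lambda)$ is boundedly invertible and
$$
(\lambda-W_{\Theta,\Lambda})^{-1}=(\lambda-\tilde W)^{-1}-\lambda^{-1}\,\mathbb G(\lambda)Q(\lambda)^{-1}\mathbb G(-\lambda)^*\,.
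$$
\end{theorem}
\begin{proof}
Lemma \ref{weak} with $z=\psi$ gives $\re\la W_{\Theta,\Lambda}x,x\ra_{\cH_\Theta}=0$, so $W_{\Theta,\Lambda}$ is skew-symmetric. By the same lemma, $(\lambda-W_{\Theta,\Lambda})(p,\psi)=(F,g)$ holds if and only if $p=\lambda^{-1}(F+\iota\psi)$ and
\begin{equation}\label{lm}
b_\lambda(\psi,z)=\lambda\la g,z\ra-q(F,\iota z)\qquad\text{for all }z\in\cK\,,
\end{equation}
where
$$
b_\lambda(u,z):=q(\iota u,\iota z)-\lambda h(u,z)+\lambda^2\la u,z\ra\,.
$$
By \eqref{coer} and H3.2, $\re b_\lambda(u,u)\ge c\|u\|_\cK^2$, so \eqref{lm} has a unique solution. Thus $\lambda-W_{\Theta,\Lambda}$ is onto for both signs of $\lambda$, and $W_{\Theta,\Lambda}$ is skew-adjoint. The same argument with $\fh=\{0\}$ shows that $\tilde W$ is skew-adjoint. It also gives
$$
(\lambda-\tilde W)^{-1}(F,g)=(\lambda^{-1}(F+\iota\psi^\circ),\psi^\circ)\,,
$$
where $\psi^\circ\in\cH_1$ solves \eqref{lm} for all $z\in\cH_1$.

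For $z\in\cH_1$, \eqref{coer} gives $b_\lambda(u,z)=\la(B^2-\lambda C+\lambda^2)u-\tau^*\zeta_u,z\ra$. Also $b_\lambda(u,z)=\overline{b_{-\lambda}(z,u)}$. Therefore
$$
b_\lambda(G_C(\lambda)\xi,z)=0=b_\lambda(z,G_C(-\lambda)\eta)\qquad\text{for }z\in\cH_1\,.
$$
Again by \eqref{coer}, $\la Q(\lambda)\xi,\eta\ra=b_\lambda(G_C(\lambda)\xi,G\eta)$. Here $G\eta$ may be replaced by $G_C(\pm\lambda)\eta$. The plus sign shows that $\re Q(\lambda)\ge c$, so $Q(\lambda)$ is boundedly invertible. The vector $\psi-\psi^\circ-G_C(\lambda)\zeta_\psi$ lies in $\cH_1$ and is $b_\lambda$-orthogonal to $\cH_1$, so it vanishes. Taking $z=G_C(-\lambda)\eta$ in \eqref{lm} gives $Q(\lambda)\zeta_\psi=-\mathbb G(-\lambda)^*(F,g)$. This proves the resolvent formula.

The identity $D(\tilde W)\cap D(W_{\Theta,\Lambda})=\cN_\Theta$, and the equality of the two operators there, follow from \eqref{dom} with $\zeta_\psi=0$. Finally, let $(p',\psi')$ be orthogonal to $\cN_\Theta$. Then $\psi'=0$. The map $(\phi_0,\zeta)\mapsto\tau\phi_0-\Theta\zeta$ from $\bH_2\oplus\fh_\Theta$ to $\fh$ is onto, because it sends $(\bar G\eta,-\eta)$ to $(M_0+\Theta)\eta$. Since $q(\cdot,p')$ vanishes on its kernel, $q(p,p')=\la\tau\phi_0-\Theta\zeta,\eta\ra$ for some $\eta$. It follows that $\tau^*\eta\in\cH_{-1}$, so $\eta=0$ and $p'=0$.
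\end{proof}

\begin{remark}
Theorem \ref{auto} contains \cite[Theorem 4.7]{P2}. There $C$ commutes with $B$, and $\tau$ is extended to $\bar\tau=\lim_{\nu\downarrow0}\tau J_\nu$, where the $J_\nu$ are self-adjoint smoothing operators commuting with $B$ and $C$. It is assumed that $\bar\tau$ is defined on the range of $N:=\bar B^{-1}CB^{-1}G_C(\lambda)$. The domain is then given by
$$
\psi\in\cK\,,\qquad\phi_0-N\zeta_\psi\in\bH_2\,,\qquad\bar\tau\phi_0=\Theta\zeta\,.
$$
Since $-\bar AN=CG_C(\lambda)$, the operator $N-P_0^{-1}CG$ takes values in $\bH_2$. So this domain is \eqref{dom} with the bounded skew-adjoint operator
$$
\Lambda=\bar\tau P_0^{-1}CG=\text{s-}\lim_{\nu\downarrow0}G^*J_\nu CG\,.
$$
Both generators are restrictions of $-(\tilde W|_{\cN_\Theta})^*$, so they are equal. The limit can fail to exist even under commutation. It diverges logarithmically for $B=\sqrt{-\Delta}$ on $\RE^3$, $C=iB$, $\tau\phi=\phi(0)$ and $J_\nu=(\nu B^2+1)^{-1}$, a case which Theorem \ref{auto} covers.
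\end{remark}

\begin{remark}
Let $C_1,C_2$ be skew-symmetric on $\cH_1$, with $\|C_j\phi\|\le c_j\|B\phi\|$ and $c_1c_2<1$. Suppose that $B^2+C_1C_2$ is symmetric as a form on $\cH_1$, as happens if $C_1=C_2$. This form defines a positive injective operator $B_C^2$ with $D(B_C)=\cH_1$. Apply Theorem \ref{auto} to $B_C$ and $C_1+C_2$, with the hypotheses referred to $B_C$. Then transport the operator and the scalar product by $(\phi_0,\psi,\zeta)\mapsto(\phi_0,\psi-C_2\phi_0,\zeta)$, where $C_2$ is extended to $\bH_1$ by continuity. The result is a skew-adjoint singular perturbation of
$$
(\phi,\psi)\mapsto(C_2\phi+\psi,\ C_1\psi-B^2\phi)\,,
$$
with neither $C_j$ required to commute with $B$. In the commuting case one recovers \cite[Theorem 4.8]{P2} and its unitarily equivalent form \cite[Theorem 4.11]{P2}.
\end{remark}

\section{Singular perturbations of time-dependent wave equations}

We return to the setting of Section 2, where $B$ now serves only as a reference operator. Let $I$ be a compact interval. \emph{Smooth} means $C^\infty$ in norm on $I$, and distributions in $t$ are taken on the interior of $I$. We assume
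\p H4.1) $A(t)\in\BO(\cH_2,\cH_0)$, $C(t)\in\BO(\cH_1,\cH_0)$ and $\Theta(t),\Lambda(t)\in\BO(\fh)$ are smooth. The operator $A(t)$ is self-adjoint on $\cH_0$ with domain $\cH_2$, and $P(t):=A(t)+\omega\ge1$ for some constant $\omega>0$. The operator $\Theta(t)$ is symmetric, while $C(t)$ and $\Lambda(t)$ are skew-symmetric.
\p
By duality and interpolation, $P(t)$ is a smooth family of isomorphisms $\cH_k\to\cH_{k-2}$ for $k=0,1,2$. Being positive, it satisfies $\la P(t)f,f\ra\ge c\|f\|_1^2$. Hence
$$
T(t):=P(t)^{-1}P_0
$$
is a smooth family of automorphisms of each of $\cH_0$, $\cH_1$ and $\cH_2$. The singular profile at time $t$ is $\hat G(t):=P(t)^{-1}\tau^*=T(t)G$. The corresponding form domain
$$
\cK(t):=\cH_1+\ran(\hat G(t))=T(t)\cK
$$
depends on $t$ in general. A \emph{finite energy field} is a function
$$
\phi=\hat\phi+\hat G\zeta\in C^1(I;\cH_0)\,,\qquad\hat\phi\in C(I;\cH_1)\,,\quad\zeta\in C(I;\fh)\,.
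$$
Writing $\cC\phi:=C\dot\phi+\frac12\dot C\phi$, we consider the equation
\begin{equation}\label{eq}
\ddot\phi-\cC\phi+A\phi=\tau^*\zeta\,.
\end{equation}
It is equivalent to the identity $\ddot\phi-\cC\phi+P\hat\phi-\omega\phi=0$ between $\cH_{-1}$-valued distributions. In analogy with \eqref{dom}, the regular part of $\phi$ is
$$
\phi_r:=\hat\phi-P^{-1}\cC(\hat G\zeta)\,.
$$
If \eqref{eq} holds, then
\begin{equation}\label{reg}
P\phi_r=\omega\phi-\ddot\phi+\cC\hat\phi\,,
\end{equation}
and the right side is an $\cH_0$-valued distribution. So $\phi_r$ is an $\cH_2$-valued distribution, and it makes sense to impose the boundary condition
\begin{equation}\label{bc}
\tau\phi_r+\Lambda\dot\zeta+\tfrac12\dot\Lambda\zeta=\Theta\zeta\,.
\end{equation}

We now move the problem to the fixed space $\cK$. Define
\begin{align*}
X&:=T^*CT\,,& Y&:=\tfrac12(T^*C\dot T-\dot T^*CT)\,,\\
Z&:=T^*\dot T-\dot T^*T\,,& S&:=\tfrac12(T^*\ddot T+\ddot T^*T)-\omega T^*T\,.
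\end{align*}
Then $X,Y$ are smooth in $\BO(\cH_1,\cH_0)$ and $Z,S$ are smooth in $\BO(\cH_0)$. The operators $X,Z$ are skew-symmetric and $Y,S$ are symmetric. For $u,z\in\cK$ put
\begin{align*}
h(u,z)&:=[X](u,z)+\la\Lambda\zeta_u,\zeta_z\ra\,,\\
\fm(u,z)&:=\la Tu,Tz\ra\,,\qquad\fn(u,z):=h(u,z)-\la Zu,z\ra\,,\\
\fa(u,z)&:=\la PTu_1,Tz_1\ra+\la\Theta\zeta_u,\zeta_z\ra-[Y](u,z)+\la Su,z\ra\,.
\end{align*}
The form $\fm$ is defined on all of $\cH_0$.

\begin{lemma}\label{equiv}
A function $\phi$ is a finite energy solution of \eqref{eq}, \eqref{bc} if and only if $u:=T^{-1}\phi$ belongs to $C(I;\cK)\cap C^1(I;\cH_0)$ and, for all $z\in\cK$,
\begin{equation}\label{var}
\frac{d}{dt}\big(\fm(\dot u,z)-\fn(u,z)\big)+\tfrac12\dot\fn(u,z)+\fa(u,z)=0\,.
\end{equation}
\end{lemma}
\begin{proof}
The two regularity classes correspond under $\hat\phi=Tu_1$, $\zeta=\zeta_u$. Equation \eqref{eq} means that
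$$
\la\ddot\phi-\omega\phi-\cC\phi+P\hat\phi,Tz_1\ra=0\qquad\text{for all }z_1\in\cH_1\,.
$$
Suppose that it holds. Since $\tau=\hat G^*P$, \eqref{reg} shows that \eqref{bc} means
$$
\la\ddot\phi-\omega\phi-\cC\hat\phi,TG\eta\ra-\la\Lambda\dot\zeta+\tfrac12\dot\Lambda\zeta-\Theta\zeta,\eta\ra=0\qquad\text{for all }\eta\in\fh\,.
$$
The two conditions together are equivalent to the vanishing of their sum for all $z=z_1+G\eta\in\cK$. By the Leibniz rule,
\begin{align*}
T^*(\ddot\phi-\omega\phi)&=\frac{d}{dt}(T^*T\dot u)+Z\dot u+\tfrac12\dot Zu+Su\,,\\
T^*\cC(Tf)&=\frac{d}{dt}(Xf)-\tfrac12\dot Xf+Yf\,.
\end{align*}
Use the second identity with $f=u$, paired with $z_1$, and with $f=u_1$, paired with $G\eta$. This produces the forms $[X]$, $[\dot X]$ and $[Y]$, and the sum becomes \eqref{var}.
\end{proof}

For coercivity we assume
\p H4.2) either (a) $\inf\sigma(M(s))\to\infty$ as $s\to\infty$, or (b) $\Theta(t)\ge c>0$ and $C(t)\dot T(t)=0$ on $I$.
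\p
By Lemma \ref{weyl}, (a) holds whenever $\dim\fh<\infty$. The last condition in (b) holds if $C=0$ or if $A$ is constant.

\begin{lemma}\label{gard}
Under {\rm H4.1} and {\rm H4.2} there are $c,c'>0$ such that $\fa(u,u)+c'\|u\|^2\ge c\|u\|_\cK^2$ on $I$.
\end{lemma}
\begin{proof}
The first term of $\fa(u,u)$ is at least $c\|u_1\|_1^2$. In case (b), $Y=0$ and the claim follows. In case (a), \eqref{id} with $s$ large gives $\|\zeta_u\|^2\le\epsilon\|u_1\|_1^2+c_\epsilon\|u\|^2$ for any $\epsilon>0$. Since $|[Y](u,u)|\le c\|u_1\|_1(\|u\|+\|\zeta_u\|)$, the terms containing $Y$ and $\Theta$ can be absorbed.
\end{proof}

The remaining hypothesis restricts only the variation in time of $h$:
\p H4.3) there is $\kappa$ such that, for $j=1,2$, $t\in I$, $s\ge1$ and $\zeta\in\fh$,
$$
s\,\big|\partial_t^jh(G_s\zeta,G_s\zeta)\big|\le\kappa\,\la(1+M(s))\zeta,\zeta\ra\,.
$$

\begin{theorem}\label{main}
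Assume {\rm H2.1} and {\rm H4.1--H4.3}. For any $t_0\in I$ and any data $\phi(t_0)\in\cK(t_0)$, $\dot\phi(t_0)\in\cH_0$, the problem \eqref{eq}, \eqref{bc} has exactly one finite energy solution. The quantity
$$
E(t):=\|\dot\phi(t)\|^2+\|\hat\phi(t)\|_1^2+\|\zeta(t)\|^2
$$
satisfies $E(t)\le c\,E(t_0)$ on $I$, with $c$ independent of $t_0$ and of the data. If $\varphi=\hat\varphi+\hat G\eta$ is a second solution, the symplectic form
$$
\la\dot\phi,\varphi\ra-\la\phi,\dot\varphi\ra-\la C\phi,\hat\varphi\ra-\la C\hat\phi,\hat G\eta\ra-\la\Lambda\zeta,\eta\ra
$$
is constant in time.
\end{theorem}
\begin{proof}
By Lemma \ref{equiv} it suffices to apply Theorem \ref{app} with $\cV=\cK$ and $\cH=\cH_0$. Hypothesis A.1 holds because $T$ is invertible on $\cH_0$, and A.2 is Lemma \ref{gard}. By H4.3 and Lemma \ref{sub}, the forms $\dot h$ and $\ddot h$ are subordinate, uniformly in $t$. The contribution of $Z$ to $\fn$ is bounded on $\cH_0$, with its derivatives, so A.3 holds. The quantity $E$ is equivalent to $\|u\|_\cK^2+\|\dot u\|^2$. For $\phi=Tu$ and $\varphi=Tz$ one has
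$$
\fm(\dot u,z)-\fm(u,\dot z)=\la\dot\phi,\varphi\ra-\la\phi,\dot\varphi\ra-\la Zu,z\ra\,,
$$
so the form in the statement is the form $\Omega$ of Theorem \ref{app}.
\end{proof}

\begin{remark}
Hypothesis H4.3 holds with $\kappa=0$ in each of the following cases:
\p (i) $A$, $C$ and $\Lambda$ are constant;
\p (ii) $C=0$ and $\Lambda=0$;
\p (iii) $\fh=\CO$, $\Lambda=0$, and $B^2$, $A(t)$, $C(t)$, $\tau$ are real with respect to a conjugation on $\cH_0$.
\p
In case (iii), $h(G_s1,G_s1)$ is both real and purely imaginary. Thus for real rank one perturbations H2.1 and H4.1 suffice. Example 3 below shows that H4.3 cannot be omitted. We do not claim that it is necessary for each individual equation.
\end{remark}

\begin{remark}
In the setting of Section 3, take $A=B^2$ and $\omega=1$, and use $\Theta+M_0$ in \eqref{bc}. Then H4.1--H4.3 hold, and $\fa(u,z)=q(\iota u,\iota z)$ by \eqref{coer}. The solutions of Theorem \ref{main} satisfy
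$$
(\iota\phi(t),\dot\phi(t))=e^{(t-t_0)W_{\Theta,\Lambda}}(\iota\phi(t_0),\dot\phi(t_0))\,.
$$
For data in the dense set $\mathcal D(t_0)$ of the Appendix this follows from Lemma \ref{weak}, and it extends to all data by continuity.
\end{remark}

\section{Examples}

\noindent{\it -- Example 1. Point interactions in a variable medium.} Let $\cH_0=L^2(\RE^3)$ and $B=\sqrt{-\Delta}$, so that $\cH_k$ is the Sobolev space $H^k$. Given distinct points $y_1,\dots,y_N$, let $\tau\phi:=(\phi(y_1),\dots,\phi(y_N))\in\CO^N$. Then H2.1 holds. Take
$$
A(t)=-\nabla\cdot a\nabla+V\,,\qquad C(t)=2b\cdot\nabla+\nabla\cdot b\,.
$$
Here $a$, $b$, $V$ are real and bounded on $I\times\RE^3$ together with all their derivatives, and the matrix $a$ is symmetric and uniformly positive definite.

\begin{lemma}\label{points}
Hypotheses {\rm H4.1--H4.3} hold for all smooth Hermitian matrices $\Theta(t)$ and skew-Hermitian matrices $\Lambda(t)$.
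\end{lemma}
\begin{proof}
H4.1 is standard elliptic theory, and H4.2(a) holds since $N<\infty$. The columns of $G_s$ are the functions $g_s^i(x)=e^{-s|x-y_i|}/(4\pi|x-y_i|)$. The matrix $M(s)\ge0$ has diagonal entries $(s-1)/4\pi$ and bounded off-diagonal entries. Hence $1+M(s)\ge cs$. It remains to bound $[X'](g_s^i,g_s^l)$ uniformly in $s$ and $t$, where $X'$ is $\dot X$ or $\ddot X$.

For $i=l$ this number vanishes, because $X'$ is real and skew-symmetric. Let $i\ne l$. Choose real test functions $\chi_i$ with disjoint supports, each equal to $1$ near $y_i$. The operator $X'$ is a sum of products of differential operators and factors $P^{-1}$, of total order one. A commutator with $\chi_l$ lowers the order of each factor by one, since $[\chi_l,P^{-1}]=-P^{-1}[\chi_l,P]P^{-1}$. Thus $\chi_lX'\chi_i=[\chi_l,X']\chi_i$ is bounded on $L^2$. By definition,
$$
[X'](g_s^i,g_s^l)=\la X'g_s^i,g_s^l-g_1^l\ra+\la X'(g_s^i-g_1^i),g_1^l\ra\,.
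$$
Each term has the form $\la X'f^i,f^l\ra$, where for $k=i,l$ the function $f^k$ is bounded in $L^2$ and $(1-\chi_k)f^k$ is bounded in $H^1$, uniformly in $s$. Such a term equals
$$
\la X'(1-\chi_i)f^i,f^l\ra+\la X'\chi_if^i,(1-\chi_l)f^l\ra+\la\chi_lX'\chi_if^i,f^l\ra\,,
$$
and is therefore uniformly bounded.
\end{proof}

\noindent{\it -- Example 2. Accelerated point interactions.} Let $a$ and $V$ be as above. Let $y_1(t),\dots,y_N(t)$ be smooth curves, distinct at each time, with velocities $v_i(t)$. We assume that they are subluminal, in the sense that the matrices
$$
\alpha_i(t):=a(t,y_i(t))-v_i(t)\otimes v_i(t)
$$
are positive definite. Put
$$
\rho_i(t,z):=(z\cdot\alpha_i(t)^{-1}z)^{1/2}\,,\qquad\cG_i(t,z):=\frac{1}{4\pi\sqrt{\det\alpha_i(t)}\;\rho_i(t,z)}\,.
$$
For $a=1$ the assumption is $|v_i|<1$, and $\cG_i=(4\pi)^{-1}(|z|^2-|v_i\wedge z|^2)^{-1/2}$ is the profile of \cite[Example 3]{P2}.

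Let $\chi$ be a radial test function, $0\le\chi\le1$, supported in $|z|<2\delta$ and equal to $1$ for $|z|\le\delta$. Set
$$
w(t,x):=\sum_i\chi(x-y_i(t))\,v_i(t)\,.
$$
We take $\delta$ so small that the balls of radius $2\delta$ about the $y_i(t)$ are disjoint and $a-w\otimes w$ is uniformly positive definite. We say that $\Phi$ has finite energy if
$$
\Phi(t,x)=\Phi_0(t,x)+\sum_i\zeta_i(t)\,\chi(x-y_i(t))\,\cG_i(t,x-y_i(t))
$$
with $\Phi_0\in C(I;H^1)$, $\zeta\in C(I;\CO^N)$ and $\Pi:=(\partial_t+w\cdot\nabla)\Phi\in C(I;L^2)$. Let $\la\Phi_0\ra_{l,R}(t)$ be the mean of $\Phi_0(t)$ over the sphere with center $y_l(t)$ and radius $R$.

\begin{theorem}\label{moving}
Let $\theta(t)$ be a smooth Hermitian $N\times N$ matrix and let $t_0\in I$. For any data $(\Phi_0,\Pi,\zeta)(t_0)\in H^1\times L^2\times\CO^N$ there is exactly one finite energy $\Phi$ such that
$$
\partial_t^2\Phi-\nabla\cdot a\nabla\Phi+V\Phi=\sum_i\zeta_i(t)\,\delta_{y_i(t)}\,,\qquad
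\lim_{R\downarrow0}\la\Phi_0\ra_{l,R}=\sum_i\theta_{li}\,\zeta_i
$$
for $1\le l\le N$, the limit being taken in the sense of distributions in $t$. The norm of $(\Phi_0,\Pi,\zeta)(t)$ is bounded on $I$ by a constant times the norm of the data.
\end{theorem}
\begin{proof}
{\it Step 1: fixing the points.} Let $\Xi_t$ be the flow of $w$ with $\Xi_{t_0}$ the identity, and let $y_i:=y_i(t_0)$. Then $\Xi_t(y_i+z)=y_i(t)+z$ for $|z|\le\delta$, and $\Xi_t$ is the identity outside a compact set. The map $U(t)f:=(\det D\Xi_t)^{1/2}f\circ\Xi_t$ is unitary on $L^2$. With $K:=w\cdot\nabla+\frac12\nabla\cdot w$ one has $\partial_tU\Phi=U(\partial_t+K)\Phi$. Hence the equation for $\Phi$ is \eqref{eq} for $\phi:=U\Phi$, with
$$
C=2UKU^{-1}\,,\qquad A=U(-\nabla\cdot a\nabla+V+K^2)U^{-1}=:-\nabla\cdot\tilde a\nabla+\tilde V\,.
$$
These operators are as in Example 1; ellipticity follows from the positivity of $a-w\otimes w$. On the ball $|x-y_i|<\delta$ we have $C=2v_i(t)\cdot\nabla$, and $\tilde a(t,y_i)=\alpha_i(t)$. It remains to identify the finite energy classes and the boundary conditions.

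{\it Step 2: splitting the Green function.} In this step all limits as $R\downarrow0$ are uniform in $t$, together with all $t$-derivatives. Write $z=x-y_i$, $\chi_i(x):=\chi(2z)$ and $P_i:=-\nabla\cdot\alpha_i\nabla+\omega$. For $0<R<\delta/2$ let $\sigma_R^i$ be the uniform probability measure on the sphere $|z|=R$, and let $\sigma_0^i:=\delta_{y_i}$. Decompose
$$
G_R^i:=P^{-1}\sigma_R^i=e_R^i+r_R^i\,,\qquad e_R^i:=\chi_iP_i^{-1}\sigma_R^i\,.
$$
Then
$$
Pr_R^i=-[P_i,\chi_i]P_i^{-1}\sigma_R^i+\nabla\cdot(\tilde a-\alpha_i)\nabla e_R^i-\tilde Ve_R^i\,.
$$
Each $e_R^i$ is even in $z$ and supported in $|z|<\delta$. It belongs to $H^1$ for $R>0$, and $e_0^i=\chi_i\,\cG_i\,e^{-\sqrt\omega\rho_i}$. The functions $G^i:=G_0^i$ are the columns of $\hat G$.

We have $\sigma_R^i\to\sigma_0^i$ in $H^{-2}$, so $e_R^i\to e_0^i$ in $L^2$. Since $\|\sigma_R^i\|_{-1}\le cR^{-1/2}$, we also have $z_k\sigma_R^i\to0$ in $H^{-1}$. The identity
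$$
z_kP_i^{-1}=P_i^{-1}z_k+P_i^{-1}[P_i,z_k]P_i^{-1}
$$
then shows that $z_ke_R^i\to z_ke_0^i$ in $H^1$. As $\tilde a-\alpha_i$ vanishes at $z=0$, it follows that $Pr_R^i\to Pr_0^i$ in $H^{-1}$, that is, $r_R^i\to r_0^i$ in $H^1$.

In particular $G^i-\chi_i\cG_i$ belongs to $C(I;H^1)$. Together with $\dot\phi=U(\Pi+\frac12(\nabla\cdot w)\Phi)$, this shows that the two notions of finite energy agree, with equivalent norms and the same $\zeta$.

Let $\tilde a^{(1)}$ be the linear Taylor term of $\tilde a$ at $y_i$, and put $o^i:=\nabla\cdot\tilde a^{(1)}\nabla e_0^i\in H^{-1}$. This distribution is odd in $z$ and supported in $|z|<\delta$. The remainder $k^i:=Pr_0^i-o^i$ is $O(|z|^{-1})$ and compactly supported, as are its $t$-derivatives, so it is smooth in $t$ with values in $L^2$. By parity, or by disjointness of supports, $\la o^i,e_R^l\ra=0$. Thus
$$
\la r_0^i,\sigma_R^l\ra=\la o^i,r_R^l\ra+\la k^i,G_R^l\ra
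$$
converges as $R\downarrow0$. Since $e_0^l-\cG_l$ is continuous at $y_l$, the limit
$$
D_{li}(t):=\lim_{R\downarrow0}\la G^i-\delta_{il}\,\cG_l,\sigma_R^l\ra
$$
exists and is real and smooth. For $i\ne l$ it equals $G^i(y_l)$, so $D$ is symmetric, by the symmetry of the Green function of $P$.

{\it Step 3: the boundary condition.} Let $\phi$ be a finite energy solution of \eqref{eq}. By the definition of $\phi_r$,
\begin{equation}\label{mean}
\la\Phi_0\ra_{l,R}=\la\phi_r,\sigma_R^l\ra+\la\cC(\hat G\zeta),G_R^l\ra+\sum_i\zeta_i\la G^i-\delta_{il}\,\cG_l,\sigma_R^l\ra\,.
\end{equation}
The first term tends to $(\tau\phi_r)_l$, because $\phi_r$ is an $H^2$-valued distribution. The last term tends to $(D\zeta)_l$.

For the middle term, let $f=e+r$ and $f'=e'+r'$ be any of the functions $G^i$, $\dot G^i$, split as in Step 2. Define
$$
\{Cf,f'\}:=\la Cf,r'\ra+\la Cr,e'\ra\,,
$$
and likewise with $\dot C$ in place of $C$. This pairing is real, is antisymmetric in $f$ and $f'$, and obeys the Leibniz rule in $t$. Since $Ce$ is odd about the center of its ball, $\la Ce,e_R^l\ra=0$. Therefore $\la Cf,G_R^l\ra\to\{Cf,G^l\}$ in $C^\infty(I)$, and the same holds for $\dot C$. Put
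$$
L_{li}:=\{CG^i,G^l\}\,,\qquad\Sigma_{li}:=\tfrac12\big(\{C\dot G^i,G^l\}+\{C\dot G^l,G^i\}\big)\,.
$$
The matrix $L$ is antisymmetric, $\Sigma$ is symmetric, and
$$
\{C\dot G^i,G^l\}+\tfrac12\{\dot CG^i,G^l\}=\tfrac12\dot L_{li}+\Sigma_{li}\,.
$$
So the limit of \eqref{mean} exists and is the $l$-th component of
$$
\tau\phi_r+L\dot\zeta+\tfrac12\dot L\zeta+(\Sigma+D)\zeta\,.
$$
The boundary condition of the theorem is thus \eqref{bc} with $\Lambda=L$ and $\Theta=\theta-\Sigma-D$. Lemma \ref{points} and Theorem \ref{main} complete the proof.
\end{proof}

\noindent{\it -- Example 3. Failure without {\rm H4.3}.} Let $\cH_0=\bigoplus_{k\ge1}L^2(0,\infty)$, and let $A=B^2$ be the Dirichlet realization of $-d^2/dx^2$ on each summand. Put $\mu_k:=1/k$, and take $I=[-1,0]$, $\omega=1$, $\fh=\ell^2$ and
$$
(\tau\phi)_k=\sqrt{\mu_k}\,\phi_k'(0)\,,\quad C=0\,,\quad\Theta=\operatorname{diag}(1+\mu_k)\,,\quad\Lambda(t)=-it\,.
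$$
Then $(G\zeta)_k=\sqrt{\mu_k}\,\zeta_ke^{-x}$, and H2.1, H4.1 and H4.2(b) hold. Moreover $M_0=\operatorname{diag}(\mu_k)$, so at each frozen time Theorem \ref{auto} provides the skew-adjoint generator $W_{1,-it}$. The problem \eqref{eq}, \eqref{bc} splits into the problems
$$
\ddot\phi_k=\phi_k''\,,\qquad\phi_k(t,0)=\sqrt{\mu_k}\,\zeta_k\,,\qquad\sqrt{\mu_k}\,\phi_k'(t,0)=it\dot\zeta_k+(1+\tfrac i2)\zeta_k\,.
$$
The $k$-th one has Weyl function $\mu_k(s-1)$ and satisfies H4.3 with $\kappa=k$. Its finite energy solutions are therefore determined by their data.

Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,-2]$ and $\beta=1$ on $[-1,0]$. Using the principal branch, put
$$
\zeta_k(t):=k^{-1}\beta(t)(\mu_k+it)^{i-1/2}\,,\qquad\phi_k(t,x):=\sqrt{\mu_k}\,\zeta_k(t-x)\,.
$$
On $I$ we have $(\mu_k+it)\dot\zeta_k+(1+\frac i2)\zeta_k=0$, so $\phi_k$ solves the $k$-th problem. On $[-2,-1]$ both $\zeta_k$ and $\dot\zeta_k$ are $O(1/k)$, so the data of $(\phi_k)_{k\ge1}$ at $t=-1$ have finite energy. But $|\zeta_k(0)|^2=1/k$, so $\zeta(0)\notin\ell^2$. These data admit no finite energy solution on $I$.

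\section{Appendix: Variational equations with a skew form}

Let $\cV\subseteq\cH$ be Hilbert spaces with dense and continuous embedding, and let $\|\cdot\|$ be the norm of $\cH$. A form $h$ on $\cV$ is \emph{subordinate} with constant $\kappa$ if $|h(u,u)|\le\kappa\|u\|_\cV\|u\|$. We consider smooth families of bounded sesquilinear forms on $I$ such that:
\p A.1) $\fm(t)$ is Hermitian on $\cH$ and $\fm(u,u)\ge c\|u\|^2$;
\p A.2) $\fa(t)$ is Hermitian on $\cV$ and $\fa(u,u)+c'\|u\|^2\ge c\|u\|_\cV^2$;
\p A.3) $\fn(t)$ is skew-Hermitian on $\cV$, and $\dot\fn(t)$, $\ddot\fn(t)$ are subordinate, uniformly in $t$.
\p
We solve \eqref{var} by the Galerkin method, as in \cite[Chapter 3, Section 8]{LM}. First order terms that are bounded only on $\cV\times\cV$ are usually assumed coercive, as in \cite{DO}, whereas $\fn$ is skew. As a result the energy identity contains $\dot\fn(u,\dot u)$, which the energy does not bound pointwise in time. The next lemma bounds its integral. We write $E_u:=\|u\|_\cV^2+\|\dot u\|^2$.

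\begin{lemma}\label{area}
Assume {\rm A.3}. For each $\epsilon>0$ there is $c_\epsilon$ such that, for $u\in C^1(I;\cV)$ and $t_0,t\in I$,
$$
\Big|\re\int_{t_0}^t\dot\fn(u,\dot u)\Big|\le\epsilon E_u(t)+c_\epsilon\Big(E_u(t_0)+\Big|\int_{t_0}^tE_u\Big|\Big)\,.
$$
\end{lemma}
\begin{proof}
By time reversal we may suppose $t>t_0$. Let first $k$ be a constant bounded skew-Hermitian form, subordinate with constant $\kappa$. Fix $r\in[t_0,t)$ and $s>0$. Extend $u|_{[r,t]}$ to a function $\tilde u\in H^1(\RE;\cV)$ by setting $\tilde u(t')=e^{-s(t'-t)}u(t)$ for $t'>t$ and $\tilde u(t')=e^{-s(r-t')}u(r)$ for $t'<r$. Outside $[r,t]$ the derivative of $\tilde u$ is a real multiple of $\tilde u$, so $\re k(\tilde u,\dot{\tilde u})=0$ there. If $U$ is the Fourier transform of $\tilde u$, Plancherel's theorem gives
\begin{align*}
\Big|\re\int_r^tk(u,\dot u)\Big|&\le\int_\RE|\xi|\,|k(U(\xi),U(\xi))|\,d\xi\le\frac\kappa2\int_\RE E_{\tilde u}\\
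&=\frac\kappa2\int_r^tE_u+\frac\kappa4\sum_{t'\in\{r,t\}}\big(s^{-1}\|u(t')\|_\cV^2+s\|u(t')\|^2\big)\,.
\end{align*}
Now write $\dot\fn(t')=\dot\fn(t_0)+\int_{t_0}^{t'}\ddot\fn(r)\,dr$ and use Fubini's theorem. Apply the inequality to $k=\dot\fn(t_0)$ on $[t_0,t]$, and to $k=\ddot\fn(r)$ on $[r,t]$, integrating the latter in $r$. The result is the bound
$$
\frac cs\,\|u(t)\|_\cV^2+c_s\Big(\|u(t)\|^2+E_u(t_0)+\int_{t_0}^tE_u\Big)\,.
$$
To conclude, take $s$ large and use
\begin{equation}\label{low}
\|u(t)\|^2\le c\Big(E_u(t_0)+\Big|\int_{t_0}^tE_u\Big|\Big)\,.
\end{equation}
\end{proof}

\begin{theorem}\label{app}
Assume {\rm A.1--A.3}. For any $t_0\in I$ and $(u^\circ,v^\circ)\in\cV\times\cH$ there is a unique $u\in C(I;\cV)\cap C^1(I;\cH)$ which satisfies \eqref{var} for all $z\in\cV$ and has $u(t_0)=u^\circ$, $\dot u(t_0)=v^\circ$. One has $E_u(t)\le cE_u(t_0)$. For any two solutions,
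$$
\Omega(u,z):=\fm(\dot u,z)-\fm(u,\dot z)-\fn(u,z)
$$
is constant in time.
\end{theorem}
\begin{proof}
{\it Regular data.} Let $\mathcal D(t_0)$ be the set of $(u^\circ,v^\circ)\in\cV\times\cV$ for which there is $f\in\cH$ with
$$
(\fa-\tfrac12\dot\fn)(u^\circ,z)-\fn(v^\circ,z)=\la f,z\ra\qquad\text{for all }z\in\cV\,,
$$
the forms being taken at $t_0$. By Lax--Milgram, $\fa-\frac12\dot\fn+c'$ defines an isomorphism from $\cV$ onto its antidual $\cV'$. Since $\cH$ is dense in $\cV'$, for each $v^\circ\in\cV$ the admissible $u^\circ$ are dense in $\cV$. So $\mathcal D(t_0)$ is dense in $\cV\times\cH$.

{\it Strong solutions.} Fix data in $\mathcal D(t_0)$. Choose increasing finite-dimensional subspaces $\cV_j$ which contain $u^\circ$ and $v^\circ$ and have dense union in $\cV$. Let $u=u_j$ be the smooth $\cV_j$-valued solution, with these data, of
\begin{equation}\label{strong}
\fm(\ddot u,z)+\dot\fm(\dot u,z)-\fn(\dot u,z)-\tfrac12\dot\fn(u,z)+\fa(u,z)=0\,,\qquad z\in\cV_j\,.
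\end{equation}
Taking $z=\dot u$ and real parts, we get
$$
\frac{d}{dt}\big(\fm(\dot u,\dot u)+\fa(u,u)\big)=\re\dot\fn(u,\dot u)-\dot\fm(\dot u,\dot u)+\dot\fa(u,u)\,.
$$
Integrate, and use A.1, A.2, \eqref{low} and Lemma \ref{area} with $\epsilon$ small. Gronwall's lemma gives $E_u(t)\le cE_u(t_0)$, with $c$ independent of $j$, $t_0$ and the data.

Next differentiate \eqref{strong}. With $v:=\dot u$ and $\ff:=\frac12\ddot\fn-\dot\fa$,
$$
\fm(\ddot v,z)+2\dot\fm(\dot v,z)+\ddot\fm(v,z)-\fn(\dot v,z)-\tfrac32\dot\fn(v,z)+\fa(v,z)=\ff(u,z)\,.
$$
Take $z=\dot v$ and use $\ff(u,\dot v)=\frac{d}{dt}\ff(u,v)-\dot\ff(u,v)-\ff(v,v)$. This gives
$$
\frac{d}{dt}\big(\fm(\dot v,\dot v)+\fa(v,v)-2\re\ff(u,v)\big)=3\re\dot\fn(v,\dot v)+O(E_u+E_v)\,.
$$
Since $|\ff(u,v)|\le\epsilon E_v+c_\epsilon E_u$, the same argument yields
$$
E_v(t)\le c\,(E_v(t_0)+E_u(t_0))\,.
$$
At $t=t_0$, \eqref{strong} with $z=\ddot u(t_0)$ gives $\|\ddot u(t_0)\|\le c(\|f\|+\|v^\circ\|)$. Hence the $u_j$ are bounded in $H^1(I;\cV)\cap H^2(I;\cH)$. A weak limit point has the prescribed data and satisfies \eqref{strong} almost everywhere for all $z\in\cV$. By weak lower semicontinuity it obeys $E_u(t)\le cE_u(t_0)$. We call it a strong solution.

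{\it Uniqueness.} Let $u$ be any solution in $C(I;\cV)\cap C^1(I;\cH)$ and let $z$ be a strong solution. By \eqref{var}, the functional $\fm(\dot u,\cdot)-\fn(u,\cdot)$ belongs to $C^1(I;\cV')$. Thus, almost everywhere,
$$
\frac{d}{dt}\big(\fm(\dot u,z)-\fn(u,z)\big)=\fm(\dot u,\dot z)-\fn(u,\dot z)-\tfrac12\dot\fn(u,z)-\fa(u,z)\,.
$$
Testing the equation \eqref{strong} for $z$ with $u(t)$ and conjugating shows that $\frac{d}{dt}\fm(u,\dot z)$ equals the same expression. So $\Omega(u,z)$ is constant. If $u$ has zero data at $t_0$, then $\Omega(u,z)=0$ at any $t_1\in I$ for all data of $z$ in $\mathcal D(t_1)$. By density this holds for all data in $\cV\times\cH$. Choosing $z(t_1)=0$ and $\dot z(t_1)=u(t_1)$ gives $u(t_1)=0$.

{\it General data.} By uniqueness, strong solutions depend linearly on their data. The energy estimate and the density of $\mathcal D(t_0)$ then give a solution for all data, as a limit of strong solutions in $C(I;\cV)\cap C^1(I;\cH)$. The estimate and the conservation of $\Omega$ pass to the limit.
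\end{proof}

\begin{thebibliography}{LHL}

\bibitem[BNP]{BNP} M. Bertini, D. Noja, A. Posilicano: Wave equations with point interactions in finite energy space. {\it J. Math. Phys.} {\bf 42} (2001); arXiv:math-ph/0010047.

\bibitem[DFT]{DFT} G. F. Dell'Antonio, R. Figari, A. Teta: Schr\"odinger equation with moving point interactions in three dimensions. arXiv:math-ph/9908009.

\bibitem[DO]{DO} D. Dier, E. M. Ouhabaz: Maximal regularity for non-autonomous second order Cauchy problems. arXiv:1311.1902.

\bibitem[H]{H} P. Hintz: Local theory of wave equations with timelike curves of conic singularities. arXiv:2405.10669.

\bibitem[KP]{KP} P. Kurasov, A. Posilicano: Finite speed of propagation and local boundary conditions for wave equations with point interactions. {\it Proc. Amer. Math. Soc.} {\bf 133} (2005); arXiv:math-ph/0602024.

\bibitem[LHL]{LHL} M. Li, G. Hu, H. Liu: Detection of a moving point-like scatterer using moving receivers and a moving emitter. arXiv:2608.28210.

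\bibitem[LM]{LM} J.-L. Lions, E. Magenes: {\it Non-Homogeneous Boundary Value Problems and Applications}, Vol. I. Springer, 1972.

\bibitem[NP]{NP} D. Noja, A. Posilicano: Wave equations with concentrated nonlinearities. {\it J. Phys. A} {\bf 38} (2005), 5011--5022.

\bibitem[P1]{P1} A. Posilicano: A Kre\u\i n-like formula for singular perturbations of self-adjoint operators and applications. {\it J. Funct. Anal.} {\bf 183} (2001), 109--147.

\bibitem[P2]{P2} A. Posilicano: Singular perturbations of abstract wave equations. {\it J. Funct. Anal.} {\bf 223} (2005), 259--310; arXiv:math/0403386. Statements are numbered as in the arXiv version.

\bibitem[P3]{P3} A. Posilicano: The Schr\"odinger equation with a moving point interaction in three dimensions. {\it Proc. Amer. Math. Soc.} {\bf 135} (2007); arXiv:math-ph/0602005.

\end{thebibliography}

\end{document}
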